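\documentclass[11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\U}{\mathcal U}
\newcommand{\E}{\mathcal E}
\newcommand{\us}{\mathbf U}
\newcommand{\vs}{\mathbf V}
\newcommand{\ep}{\varepsilon}
\newcommand{\f}{\infty}
\newcommand{\de}{\delta}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\lle}{\preccurlyeq}
\newcommand{\lge}{\succcurlyeq}
\newcommand{\ov}{\overline}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}

\title[Slices and isolated points]{Univoque bases of real numbers: arbitrary slices and the conjecture on isolated points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mathbb U$ be the set of pairs $(x,q)$ for which $x$ has exactly one expansion in base $q$ with digits $0,1,\ldots,M$, and let $\U(x)$ be its vertical slice at $x$. Kong, Li, L\"u, Wang and Xu proved that the vertical and horizontal slices of $\mathbb U$ through $(x,q)$ have equal local dimension if $q\notin\ov{\U(1)}$. We prove a form of this variation principle that needs no such restriction. At every point of $\mathbb U$ with $x>0$ and $q<M+1$, the slice along any transversal curve $x=g(q)$ has local dimension one less than that of $\mathbb U$. The horizontal slice obeys the same rule exactly outside an explicit countable set of bases. We also settle, for every $M$, the conjecture of the same authors that $\U(x)$ has an isolated point whenever $x\ne1$. It holds if $M$ is even or $M\le3$. For odd $M\ge5$ it holds on $(0,1)$, but $\U(x)$ is a Cantor set for all $x$ in some subinterval of $(1,\f)$.
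\end{abstract}
\maketitle

\section{Introduction}

Fix an integer $M\ge1$. For $q\in(1,M+1]$, a sequence $d=(d_i)\in\{0,1,\ldots,M\}^{\mathbb N}$ is a \emph{$q$-expansion} of $x$ if
\[
x=\pi_q(d):=\sum_{i=1}^\f\frac{d_i}{q^i}.
\]
Let $\U_q$ be the set of numbers with exactly one $q$-expansion. The two-dimensional univoque set of de Vries and Komornik \cite{DK11} and its vertical slices are
\[
\mathbb U:=\{(x,q):1<q\le M+1,\ x\in\U_q\},\qquad \U(x):=\{q:(x,q)\in\mathbb U\}.
\]

The slice $\U:=\U(1)$ has been studied since the work of Erd\H os, Jo\'o and Komornik \cite{EJK}. Its least element is the Komornik--Loreti constant $q_{KL}$ \cite{KL02}, and its closure is a Cantor set \cite{KL07,DKL16}. Allaart and Kong \cite{AK1} found its local dimension at every base. For $M=1$ and $0<x<1$, L\"u, Tan and Wu \cite{LTW} showed that $\U(x)$ is a null set of dimension one.

The local structure of $\U(x)$ for general $x$ was taken up by Kong, Li, L\"u, Wang and Xu \cite{K}. Write
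\[
\dim_aA:=\lim_{\de\to0}\dim_H(A\cap B(a,\de))
\]
for the local dimension of a set $A$ at a point $a$. Their \emph{variation principle} states that
\begin{equation}\label{eq:vp}
\dim_q\U(x)=\dim_x\U_q
\end{equation}
for $x>0$ and $q\notin\ov\U$. They asked whether \eqref{eq:vp} remains true on $\ov\U$ \cite[Question 1]{K}.

Our first result compares slices with the planar set itself. If $x\in\U_q$ has expansion $d$, we call the curve $p\mapsto(\pi_p(d),p)$ the \emph{leaf} through $(x,q)$. A real function $g$ defined near $q$ \emph{crosses} this leaf if $p\mapsto g(p)-\pi_p(d)$ is either $C^1$ with a simple zero at $q$, or real analytic with a zero of odd order at $q$. For $x>0$ the constant function $x$ crosses the leaf, and so does every affine function with $g(q)=x$ other than the tangent. Put $\U(g):=\{p:g(p)\in\U_p\}$.

\begin{theorem}\label{main:slices}
Let $1<q<M+1$ and $0<x\in\U_q$. If $g$ crosses the leaf through $(x,q)$, then
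\[
\dim_q\U(g)=\dim_{(x,q)}\mathbb U-1 .
\]
\end{theorem}

Some crossing condition is necessary, since the part of the leaf above $q$ lies in $\mathbb U$.

The horizontal slice can be smaller than these slices. For a word $c$, let $\ov c$ be obtained by replacing each digit $a$ with $M-a$, and $c^\pm$ by adding $\pm1$ to the last digit. Let $\E$ be the set of $q\in\U$ for which the expansion of $1$ is $c(\ov c^{\,+})^\f$, where
\begin{equation}\label{eq:E}
|c|\ge2\text{ and $c$ is not of the form }u\ov u^{\,+},\qquad\text{or}\qquad |c|=1\text{ and }2c\ge M+4 .
\end{equation}
This is a set of algebraic numbers. It is infinite, as the words $c=M^m$ with $m\ge3$ show.

\begin{theorem}\label{main:vp}
Let $q\in(1,M+1]$. Then \eqref{eq:vp} holds for all $x>0$ if and only if $q\notin\E$. Moreover, $\dim_H\U(x)=\sup_{q\in\U(x)}\dim_x\U_q$ for every $x>0$.
\end{theorem}

The bases in $\E$ are right endpoints of the basic intervals considered in \cite{AK1}. It was observed there that the two one-sided local dimensions of $\U$ can differ at such points.

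Our last result concerns the set
\[
X_{iso}:=\{x>0:\U(x)\text{ has an isolated point}\},
\]
which does not contain $1$. It was proved in \cite{K} that $X_{iso}$ is dense in $[0,1]$, and that it contains $(1,\f)$ when $M=1$. Question 4 of that paper asks whether $X_{iso}$ is dense in $(0,\f)$ for all $M$, and conjectures that $X_{iso}=(0,\f)\setminus\{1\}$. The answer depends on the alphabet.

\begin{theorem}\label{main:iso}
We have $X_{iso}=(0,\f)\setminus\{1\}$ if and only if $M$ is even or $M\le3$. More precisely:
\begin{itemize}
\item[{\rm(i)}] for every $M$ and every $x\in(0,1)$, the isolated points of $\U(x)$ accumulate at $M+1$;
\item[{\rm(ii)}] if $M$ is even or $M\le3$, then $\U(x)$ has an isolated point for every $x>1$;
\item[{\rm(iii)}] if $M\ge5$ is odd, then $\U(x)$ is a Cantor set for all $x$ in a non-empty open subinterval of $(1,\f)$, so $X_{iso}$ is not dense.
\end{itemize}
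\end{theorem}

For example, $\U(29/20)$ is a Cantor set when $M=5$.

Section \ref{sec:pre} collects the known facts that we use. Theorems \ref{main:slices} and \ref{main:vp} are proved in Section \ref{sec:dim}. Part (i) of Theorem \ref{main:iso} is proved in Section \ref{sec:small}, and parts (ii) and (iii) in Section \ref{sec:large}. These three sections are independent of one another. We close with two questions.

\section{Preliminaries}\label{sec:pre}

Throughout, $b:=M+1$ and
\[
\ep_q:=\frac M{q-1}-1=\frac{b-q}{q-1}.
\]
We write $\si$ for the shift, $\prec$ for the lexicographic order, $[w]$ for the cylinder of a word $w$, and $\pi_q(w):=\pi_q(w0^\f)$. Two sequences that first differ at place $n$ are at distance $2^{-n}$, and $\log$ is to base $2$. The \emph{reflection} of the number $z=\pi_q(d)$ is $\pi_q(\ov d)=1+\ep_q-z$.

Let $\al(q)$ be the largest $q$-expansion of $1$ that does not end in $0^\f$. The map $\al$ is a left continuous increasing bijection from $(1,b]$ onto the sequences $a$ that do not end in $0^\f$ and satisfy $\si^na\lle a$ for all $n$. For $q<b$, the set $\us_q$ of unique $q$-expansions consists of the sequences $d$ such that, for all $n\ge1$,
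\begin{equation}\label{eq:lex}
\si^nd\prec\al(q)\ \text{ unless }d_1\ldots d_n=M^n,\qquad
\ov{\si^nd}\prec\al(q)\ \text{ unless }d_1\ldots d_n=0^n .
\end{equation}
An equivalent condition is
\begin{equation}\label{eq:num}
\pi_q(\si^nd)<1\ \text{ if }d_n<M,\qquad \pi_q(\si^nd)>\ep_q\ \text{ if }d_n>0 .
\end{equation}
Let $\vs_q$ be defined by \eqref{eq:lex} with weak inequalities. Its elements satisfy \eqref{eq:num} with weak inequalities. These facts and the next lemma can be found in \cite{DKL16,DKL22}, which extend \cite{EJK,GS,KL07,DK09} to arbitrary $M$.

The generalized golden ratio $q_G$ of \cite{B} equals $k+1$ if $M=2k$. It is the positive root of $q^2=(k+1)(q+1)$ if $M=2k+1$.

\begin{lemma}\label{lem:known}
Let $1<q<b$.
\begin{itemize}
\item[{\rm(i)}] The set $\vs_q$ is compact, $\vs_q=\bigcap_{p>q}\us_p$, and $\vs_q\setminus\us_q$ is countable.
\item[{\rm(ii)}] We have $q\in\ov\U$ if and only if $\ov{\al(q)}\prec\si^n\al(q)\lle\al(q)$ for all $n\ge0$. In that case each $d\in\vs_q$ is a limit of larger elements of $\vs_q$, unless $d=M^\f$ or $d=u\al(q)$ with the last digit of $u$ less than $M$. The reflected statement holds for smaller elements.
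\item[{\rm(iii)}] If $q\in\U$, then $\al$ is continuous at $q$, and $q$ is a limit of larger elements of $\U$. If $q\notin\U$, then $\vs_p=\vs_q$ for all $p>q$ close to $q$. If $q\notin\ov\U$, then $\us_p=\us_q$ for all $p<q$ close to $q$.
\item[{\rm(iv)}] Let $r_0\in\ov\U\setminus\{b\}$ with $\al(r_0)=a^\f$, where $a$ is the shortest period. Then $r_0$ is the left endpoint of a component $(r_0,r^*)$ of $(1,b]\setminus\ov\U$. This component contains a base $r_1$ with $\al(r_1)=(a^+\ov{a^+})^\f$. For $p\in(r_0,r_1]$ the set $\us_p$ equals the Cantor set $\vs_{r_0}$. For $p\in(r_1,r^*)$ every element of $\us_p\setminus\vs_{r_0}$ has a countable neighbourhood in $\us_p$.
\item[{\rm(v)}] If $q\le q_G$, then $\us_q=\{0^\f,M^\f\}$. If $q<q_{KL}$, then $\us_q$ is countable.
\end{itemize}
\end{lemma}

The following is a locally uniform version of a standard estimate (cf.\ \cite[Section 3]{K}).

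\begin{lemma}\label{lem:sep}
Let $1<q<b$.
\begin{itemize}
\item[{\rm(i)}] The map $\pi_p$ is strictly increasing on $\vs_q$ for $q\le p<b$.
\item[{\rm(ii)}] There are $\de,C>0$ such that
$C^{-1}p^{-n}\le|\pi_p(e)-\pi_p(e')|\le Cp^{-n}$
whenever $|p-q|\le\de$ and $e,e'\in\vs_{q+\de}$ first differ at place $n$.
\item[{\rm(iii)}] If points of $\mathbb U$ converge to $(x,q)$, then $x=\pi_q(d)$ for a unique $d\in\vs_q$, and their expansions converge to $d$.
\end{itemize}
\end{lemma}

\begin{proof}
If $e\prec e'$ first differ at place $n$, then
\[
p^n(\pi_p(e')-\pi_p(e))\ge1+\pi_p(\si^ne')-\pi_p(\si^ne).
\]
By \eqref{eq:num}, the right side is at least $\ep_p$ in (i), and at least $\ep_{q+\de}-O(\de)$ in (ii). The upper bound in (ii) is trivial. Part (iii) follows from (i), Lemma \ref{lem:known}(i) and compactness.
\end{proof}

\section{Local dimension of slices of $\mathbb U$}\label{sec:dim}

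For a word $w$ put $H_w(p):=\dim_H(\vs_p\cap[w])$. This is non-decreasing in $p$. We first locate its jumps from the right.

\subsection{A Markov diagram}
We use a symmetric version of Hofbauer's diagram \cite{H}. Fix $q\in\ov\U\setminus\{b\}$ and write $\al=\al(q)$, so that $\al_1>\ov{\al_1}$. Set
\[
X:=\{e:\ov\al\lle\si^ne\lle\al\text{ for all }n\ge0\},\qquad F_n:=\{e:\al_1\ldots\al_ne\in X\}.
\]
Let $j(n)$ be the length of the longest suffix of $\al_1\ldots\al_n$ that is a prefix of $\ov\al$. Thus $j(0)=0$, and $j(n)<n$ for $n\ge1$. Among the suffixes of a word that are prefixes of $\al$, the longest imposes the strongest restriction on what follows, because $\si^i\al\lle\al$. The same holds for $\ov\al$. Hence, with $j=j(n)$,
\[
F_n=\{e\in X:\si^j\ov\al\lle e\lle\si^n\al\}.
\]
There are two possibilities.
\begin{itemize}
\item If $\ov{\al_{j+1}}=\al_{n+1}$, then $F_n=\al_{n+1}F_{n+1}$ and $j(n+1)=j+1$. We draw a single edge $n\to n+1$.
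\item If $\ov{\al_{j+1}}<\al_{n+1}$, then $j(n+1)=j(j+1)=0$ and
\[
F_n=\al_{n+1}F_{n+1}\ \cup\ \ov{\al_{j+1}}\;\ov{F_{j+1}}\ \cup\bigcup_{\ov{\al_{j+1}}<a<\al_{n+1}}aF_0 .
\]
We draw edges $n\to n+1$ and $n\to j+1$, and one edge $n\to0$ for each $a$.
\end{itemize}
The infinite paths from $n$ correspond isometrically to the elements of $F_n$. So $h_n:=\dim_HF_n$ does not increase along edges. The edges leaving $n$ depend only on $\al_1\ldots\al_{n+1}$. We call $m$ a \emph{cut} if $j(m)=0$. A cut $m$ is a \emph{trap} if no edge leads from $[m,\f)$ to $[0,m)$. The least vertex accessible from a cut is a trap.

Let $w$ be a non-empty prefix of an element of $\vs_q$. Its \emph{level} is the largest $n\ge0$ such that $w=u\al_1\ldots\al_n$ with $u$ containing a digit less than $M$, or $w=u\ov{\al_1\ldots\al_n}$ with $u$ containing a positive digit. If $w$ is not a power of $0$ or $M$, its continuations in $\vs_q$ form $F_n$ or $\ov{F_n}$, and the levels of the longer prefixes are the vertices of the corresponding path. A power of $0$ or $M$ has level $0$. Its continuations include $F_0$, and all but one of them have a tail in $F_0$. Thus $H_w(q)=h_n$ in every case.

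\begin{lemma}\label{lem:loops}
Let $P_k(n)$ be the number of paths of length $k$ from $n$, and $\ell_k(v)$ the number of loops of length $k$ at $v$. Then
\[
h_n=\lim_{k\to\f}\frac{\log P_k(n)}k=\sup_{v,k}\frac{\log\max\{1,\ell_k(v)\}}k,
\]
where $v$ runs over the vertices accessible from $n$. If $m\ge1$ is a trap, then $h_m\le1/m$.
\end{lemma}

\begin{proof}
A path that must stay in $[N,\f)$, where $N\ge1$, has a choice only at vertices with $j\ge N-1$. It then has two options, and both lead to cuts. So there are at most $2^{1+k/N}$ such paths of length $k$ from a given vertex. This gives the last assertion.

Let $h$ be the supremum. Concatenating loops freely gives $h\le h_n\le\liminf_k k^{-1}\log P_k(n)$. Let $m$ be the least vertex accessible from $n$, so that $P_k(n)\le P_{k+n-m}(m)$, and let $N>m$. Split a path from $m$ at its last visits to $m,m+1,\ldots$. It consists of a loop at $m$, an edge to $m+1$, a loop at $m+1$, and so on, until it ends or stays in $[N,\f)$. Hence
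\[
P_k(m)\le4(k+1)^N2^{k\max\{h,1/N\}}.
\]
Let $k\to\f$ and then $N\to\f$.
\end{proof}

The block structure in the next lemma also appears in \cite[Section 3]{AK1}.

\begin{lemma}\label{lem:trap}
Let $m\ge1$ and $c=\al_1\ldots\al_m$.
\begin{itemize}
\item[{\rm(i)}] If $m$ is a cut, then it is a trap if and only if $\al\lle c(\ov c^{\,+})^\f$.
\item[{\rm(ii)}] If $\al=c(\ov c^{\,+})^\f$, then $m$ is a trap, it is accessible from every vertex, and $h_m=1/m$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $n\ge m$ be a cut and $B=\al_{n+1}\ldots\al_{n+m}$. If $B=\ov c^{\,+}$, then the path from $n$ is forced up to $n+m-1$, where it branches to the cuts $n+m$ and $m$. If $B\succ\ov c^{\,+}$, then the first digit at which $B$ exceeds $\ov c$ gives an edge to a vertex below $m$. Hence $m$ is not a trap if $\al\succ c(\ov c^{\,+})^\f$.

Otherwise $\al$ equals $c(\ov c^{\,+})^\f$ or begins with some $c(\ov c^{\,+})^i\ov c$. Cut a sequence of $X$ that begins with $c$ into blocks of length $m$. No block is smaller than $\ov c$, so the sequence agrees with $\al$ until it completes a block $\ov c$. From that block on, the reflected argument applies, and so on. Thus every prefix of length at least $m$ ends with at least $m$ initial digits of $\al$ or of $\ov\al$. This says that $m$ is a trap.

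(ii) By the proof of (i) it suffices to show that $m$ is a cut. Suppose that $j=j(m)\ge1$. Then $\si^m\al\lge\si^j\ov\al$, so $(c^-)^\f\lle\si^j\al\lle\al$. It follows that $c_{j+1}\ldots c_m=c_1\ldots c_{m-j}$. Also $\ov{c_1\ldots c_j}=c_{m-j+1}\ldots c_m$, by the definition of $j$. Therefore $\si^j\al$ begins with $c\,\ov{c_1\ldots c_{m-j}}^{\,+}$ and exceeds $\al$, which is impossible.
\end{proof}

For $q\in\U$ let $h_n^+$ be the limit of the numbers $h_n$ belonging to the bases $p\in\U$, as $p\downarrow q$. For $q\in\ov\U\setminus\U$ put $h_n^+=h_n$. By Lemma \ref{lem:known}(iii), $H_w(q+)=h_n^+$ whenever $w$ has level $n$, and $h_n^+$ does not increase along edges. Set $h_\f^+:=\inf_nh_n^+$.

\begin{proposition}\label{prop:jump}
We have $h_0^+=h_0$. If $h_n^+>h_n$, then $q\in\E$ and $h_n^+=h_\f^+$. Conversely, if $q\in\E$ and the word $c$ in \eqref{eq:E} has length $m$, then $h_m^+>h_m$.
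\end{proposition}

\begin{proof}
We may assume $q\in\U$. By \emph{nearby bases} we mean the $p\in\U$ with $p\ge q$ that are sufficiently close to $q$. We claim that
\begin{equation}\label{eq:stable}
h_m^+=h_m\quad\text{if $m$ is a trap for all nearby bases.}
\end{equation}
Work in the diagram of a nearby base, and let $n\ge m$. A prefix of length $k$ of an element of $F_n$ either is a prefix of one of the two extreme elements of $F_n$, or has departed from both of them at a first time $i\le k$. In the latter case there are at most $2b$ possibilities for its first $i$ digits. The vertex $v$ reached at time $i$ lies in $[m,i]$, and so $P_{k-i}(v)\le P_k(m)$. Therefore
\[
\sup_{n\ge m}P_k(n)\le2+2bkP_k(m)\le3bkP_k(m).
\]
The left side is submultiplicative in $k$, while $P_k(m)$ depends only on $m+k$ digits of $\al(p)$. Hence $h_m^+\le k^{-1}\log(3bkP_k(m))$, with $P_k(m)$ computed at $q$. Lemma \ref{lem:loops} now gives \eqref{eq:stable}. In particular $h_0^+=h_0$.

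Suppose that $h_n^+>h_n$. Let $n'$ be the last cut with $n'\le n$, and $m$ the least vertex accessible from $n'$. The path from $n'$ to $n$ is forced, so $h_m=h_n$ and $h_m^+=h_n^+$. By \eqref{eq:stable} and Lemma \ref{lem:trap}(i), we must have $m\ge1$ and $\al=c(\ov c^{\,+})^\f$ with $|c|=m$. Then $h_m^+=h_\f^+$ by Lemma \ref{lem:trap}(ii).

It remains to show, for $\al=c(\ov c^{\,+})^\f$ with $|c|=m$, that $h_m^+>1/m$ exactly when \eqref{eq:E} holds. For nearby $p>q$ the cut $m$ is not a trap, so $m-1$ is accessible from $m$. Thus $h_m^+\ge h_{m-1}$.

If $m=1$, there are $2c-M-1$ edges $0\to0$. Since $h_0\le h_1^+\le h_0^+=h_0$, Lemma \ref{lem:loops} shows that $h_1^+>1$ if and only if $2c-M-1\ge3$.

Let $m\ge2$, and let $m'\ge1$ be the last cut below $m$. There is an edge from $m-1$ to the cut $r=j(m-1)+1=m-m'$, and therefore $r\le m'$. The word $c$ has the form $u\ov u^{\,+}$ exactly when $r=m'$ and there is no edge $m-1\to0$. In that case $\al$ begins with $u\ov u^{\,+}\ov u$, so $m'$ is a trap for all nearby bases. The vertices $m',\ldots,m-1$ form a single cycle. Hence $h_m^+\le h_{m'}^+=h_{m'}=h_m$.

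Suppose that $c$ is not of this form. If there is an edge $m-1\to0$, then there are loops at $m-1$ of lengths $m$ and $m'$, starting with the edges to $0$ and to $r$. If $r<m'$, then there are two loops at $m'-1$. One has length $m'$ and passes through $m-1$ and $r$; the other is shorter and starts with the edge to $j(m'-1)+1$. In both cases the two loops are accessible from $m-1$ and start with different edges. Their lengths are at most $m$, and one is less than $m$. So $h_{m-1}>1/m$.
\end{proof}

\subsection{Proofs of Theorems \ref{main:slices} and \ref{main:vp}}
Let $1<q<b$, $d\in\vs_q$ and $x=\pi_q(d)>0$. Let $g$ cross the curve $p\mapsto(\pi_p(d),p)$ at $q$, in the sense of the Introduction. Put
\[
f_e(p):=g(p)-\pi_p(e),\qquad H:=\inf_wH_w(q),\qquad H^+:=\inf_wH_w(q+),
\]
where $w$ runs over the prefixes of $d$. Below, $\de>0$ is small.

\begin{lemma}\label{lem:upper}
We have
\[
\dim_x\U_q=\frac H{\log q},\qquad \dim_{(x,q)}\mathbb U=1+\frac{H^+}{\log q},\qquad\dim_q\U(g)\le\frac{H^+}{\log q}.
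\]
\end{lemma}

\begin{proof}
The first equality follows from Lemma \ref{lem:sep}. By the same lemma, the map
\[
(\pi_q(e),p)\mapsto(\pi_p(e),p),\qquad e\in\vs_{q+\de},\quad|p-q|\le\de,
\]
and its inverse are H\"older with exponent $\log(q-\de)/\log(q+\de)$. Given a prefix $w$ of $d$, the image of $\pi_q(\vs_{q+\de}\cap[w])\times[q-\de,q+\de]$ contains all points of $\mathbb U$ near $(x,q)$. The image of $\pi_q(\vs_{q+\de/2}\cap[w])\times(q+\de/2,q+\de)$ lies in $\mathbb U$, and is close to $(x,q)$ when $w$ is long and $\de$ is small. Taking the product with an interval raises Hausdorff dimension by one \cite{F}. The second equality follows.

For the inequality, suppose first that $f_d'(q)\ne0$. Then $|f_e'(p)|$ is bounded below for $(e,p)$ near $(d,q)$. Let $p,p'\in\U(g)$ be near $q$, with expansions $e,e'$ that first differ at place $n$. We have $f_e(p)=0$ and $f_e(p')=\pi_{p'}(e')-\pi_{p'}(e)$. So $|p-p'|=O((q-\de)^{-n})$, and
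\begin{equation}\label{eq:up}
\dim_q\U(g)\le H_w(q+\de)/\log(q-\de)
\end{equation}
for every prefix $w$ of $d$. This is the required bound.

Now let $f_d$ be analytic with a zero of order $k$ at $q$. Let $p\in\U(g)\setminus\{q\}$ be near $q$, and let its expansion $e$ first differ from $d$ at place $n$. By Lemma \ref{lem:sep}(ii), $p^{-n}=O(|f_d(p)|)=O(|p-q|^k)$. Hence
\[
|f_e'(p)-f_d'(p)|=O(np^{-n})=o(|p-q|^{k-1}),
\]
so $f_e'(p)\ne0$. The preceding argument bounds $\dim_p\U(g)$ by the right side of \eqref{eq:up} at all such $p$. Countable stability gives \eqref{eq:up} again.
\end{proof}

If $p,p'\in\U(g)\cap(q-\de,q+\de)$ have expansions $e,e'$, then $|\pi_p(e)-\pi_p(e')|=O(|p-p'|)$. So Lemma \ref{lem:sep}(ii) gives
\begin{equation}\label{eq:low}
\dim_H\big(\U(g)\cap(q-\de,q+\de)\big)\ge\frac{\dim_HA}{\log(q+\de)}
\end{equation}
for every set $A$ of such expansions. By the intermediate value theorem, \eqref{eq:low} applies in particular if, for some $p_1\in[q-\de,q+\de)$,
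\begin{equation}\label{eq:sign}
A\subset\us_{p_1}\qquad\text{and}\qquad f_e(p_1)f_e(q+\de)<0\quad\text{for all }e\in A .
\end{equation}

\begin{proof}[Proof of Theorem \ref{main:slices}]
By Lemma \ref{lem:upper} we have to show that $\dim_q\U(g)\ge H^+/\log q$. Note that $f_d$ changes sign at $q$.

(I) \emph{$q\notin\ov\U$.} By Lemma \ref{lem:known}(iii), $H^+=H$. Moreover, \eqref{eq:sign} holds with $p_1=q-\de$ and $A=\us_q\cap[w]$ for a long prefix $w$ of $d$. This set has dimension at least $H$.

(II) \emph{$q\in\ov\U$, and either $H^+>h_\f^+$ or $d=M^\f$.} The level $n$ of any prefix of $d$ satisfies $h_n^+\ge H^+$. So only finitely many levels occur, and $h_n=h_n^+$ for each of them by Proposition \ref{prop:jump}. Let $\eta>0$. The loops in Lemma \ref{lem:loops} give an $N$ with the following property. For every prefix $w$ of $d$, there is a set $A\subset\vs_q\cap[w]$ of dimension at least $H^+-\eta$ in which all prefixes have level at most $N$. Take $\de$ so small that $\al(q-\de)$ begins with $\al_1\ldots\al_{N+1}$. Then $A\subset\us_{q-\de}$, and \eqref{eq:sign} holds with $p_1=q-\de$ if $w$ is long.

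(III) \emph{$q\in\ov\U$, $H^+=h_\f^+$ and $d\ne M^\f$.} Since $d\in\us_q$, it is approached from both sides in $\vs_q$, by Lemma \ref{lem:known}(ii). So we can choose $e\in\vs_q$ near $d$ with $f_e(q)f_e(q+\de)<0$. Then \eqref{eq:sign} holds for some $p_1>q$ and $A=\us_{p_1}\cap[w]$, where $w$ is a long prefix of $e$. Here $\dim_HA\ge H_w(q+)\ge h_\f^+=H^+$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:vp}]
Let $q\in\E$, with the word $c$ of length $m$, and take $d=(c\ov c)^\f$. Its path runs from $0$ to $m$ and then repeats the cycle $m,\ldots,2m-1$. So $d\in\us_q$, and $H=h_m<h_m^+=H^+$. By Theorem \ref{main:slices} and Lemma \ref{lem:upper}, \eqref{eq:vp} fails at $x=\pi_q(d)$.

Let $q=b$. Both sides of \eqref{eq:vp} vanish for $x>1$. For $x\le1$ both equal $1$, because $\dim_H\U(x)=1$ and $\dim_H(\U(x)\cap(1,p))<1$ for $p<b$ \cite[Section 4.2]{K}.

Now let $q<b$ and $q\notin\E$. If $x\notin\pi_q(\vs_q)$, both sides vanish by Lemma \ref{lem:sep}(iii). Otherwise take $g\equiv x$. We have $H^+=H$ by Proposition \ref{prop:jump} and Lemma \ref{lem:known}(iii), so only the lower bound for $\dim_q\U(x)$ is needed. Theorem \ref{main:slices} gives it if $d\in\us_q$, and argument (I) gives it if $q\notin\ov\U$.

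So let $q\in\ov\U$ and $d\in\vs_q\setminus\us_q$. The levels along $d$ are unbounded, and thus $H=\inf_nh_n=h_\f^+$. We may assume $H>0$. Since $f_d(q+\de)>0$, argument (III) applies if $d$ is a limit of larger elements of $\vs_q$. Otherwise $d=u\al$, where $u$ contains a digit less than $M$. Take $u$ as short as possible; its last digit is then less than $M$. The conditions \eqref{eq:lex} with $n<|u|$ hold strictly for $d$, by minimality and because $\al$ is not a tail of $\ov\al$.

As $H>0$, there are infinitely many cuts, and only finitely many traps by Lemma \ref{lem:loops}. So the largest trap is accessible from every vertex. Given $\eta\in(0,H)$, choose a vertex $v$ accessible from that trap, and $k$, such that $\ell_k(v)\ge2^{k(H-\eta)}$. Take a path to $v$ from an arbitrarily large vertex beyond $v+k$, and let $n$ be its highest vertex. Consider the sequences $e\in X$ whose path goes straight from $0$ to $n$, follows the chosen path from its last visit to $n$, and continues with arbitrary loops of length $k$ at $v$. They form a set of dimension at least $H-\eta$.

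Each such $e$ begins with $\al_1\ldots\al_n$, but no proper tail of $e$ and no tail of $\ov e$ does. So all these tails are smaller than $e$, and $e=\al(r)$ for some $r<q$. The root $p$ of $\pi_p(ue)=x$ is less than $q$, and tends to $q$ uniformly as $n\to\f$. From
\[
\pi_p(ue)=x=\pi_q(u^+)<\pi_p(u^+)
\]
we get $\pi_p(e)<1$. Hence $p>r$ and $e\prec\al(p)$. For large $n$ the conditions \eqref{eq:lex} inside $u$ persist, by left continuity of $\al$. So $ue\in\us_p$, and \eqref{eq:low} gives the lower bound.

Finally, $\dim_x\U_q\le\dim_q\U(x)$ for every $q\in\U(x)$, with equality outside the countable set $\E$. The formula for $\dim_H\U(x)$ follows by countable stability.
\end{proof}

\section{Isolated points of $\U(x)$ for $x<1$}\label{sec:small}

Fix $x\in(0,1)$, and let $\xi=(x_i)$ be its expansion in base $b$ that does not end in $0^\f$. We look for isolated points just to the right of certain test bases near $b$. A test fails only if the expansion of $x$ in the test base contains a long run of $0$'s or of $M$'s; avoiding such runs is also the idea in \cite{LTW}. We show that the failure of all tests would force impossible arithmetic relations.

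\subsection{Test bases}
The first lemma is a quantitative form of \cite[Proposition 5.1]{K}.

\begin{lemma}\label{lem:isol}
Let $c$ be a word of length $m$ with $c_m>0$. Put $\ga=(c\ov c)^\f$ and $\eta(p)=p^m(1-\pi_p(c^-M^\f))$. Suppose that $p\in\U(x)$, that the $p$-expansion of $x$ has the form $w\ga$, and that $0<p^m\eta(p)<\ep_p<1$. Then $p$ is isolated in $\U(x)$.
\end{lemma}

\begin{proof}
Write $\eta=\eta(p)$, and suppose that $1-u\in\U_p$ with $0<u<\eta$. The number
\[
p^m(1-u-\pi_p(c))=\ep_p+\eta-p^mu
\]
lies in $(0,1+\ep_p)$, so the expansion of $1-u$ begins with $c$. This number therefore belongs to $\U_p$, and it exceeds $\ep_p$ by \eqref{eq:num}. Reflecting it, we find that $u'=\eta-p^mu$ again satisfies $1-u'\in\U_p$ and $0<u'<\eta$. Since the map $u\mapsto u'$ is expanding, $u$ is its fixed point $\eta/(p^m+1)=1-\pi_p(\ga)$.

Thus $\pi_p(\ga)$ lies in $(1-\eta(p),1)$ and is the only possible point of $\U_p$ there. The same holds for all $p'$ near $p$. If such a $p'$ lies in $\U(x)$, then $(p')^{|w|}(x-\pi_{p'}(w))$ belongs to $\U_{p'}\cap(1-\eta(p'),1)$. So $x=\pi_{p'}(w\ga)$, and $p'=p$.
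\end{proof}

Call the elements of $\Z[1/b]$ \emph{$b$-adic}. The \emph{order} of a positive $b$-adic number $s$ is the least integer $L$ with $b^Ls\in\Z$. Let $s\in(0,1)$ be $b$-adic of order $L$, with digits $s_1\ldots s_L$. For $N>L$ put
\[
m=N+L,\qquad \ov c=0^Ns_1\ldots s_L^-,\qquad\ga=(c\ov c)^\f,\qquad\de=b^{-N},\qquad t=s\de .
\]
The initial run of $M$'s is the only one of length at least $N$ in a period of $\ga$. So $\ga=\al(q)$ for a base $q=q(s,N)$, which we call a \emph{test base}. From $\ep_q=\pi_q(\ov\ga)=\pi_q(\ov c)+q^{-m}$ we get
\begin{equation}\label{eq:test}
\ep_q=q^{-N}\pi_q(s_1\ldots s_L).
\end{equation}
In the rest of this section, asymptotic notation refers to $N\to\f$ with $s$ fixed. We have $q\to b$, and then \eqref{eq:test} gives $q^N\sim b^N$ and $\ep_q\sim t$. We shall use that $0\le\pi_q(e)-\pi_b(e)\le\ep_q$ for every sequence $e$.

\begin{lemma}\label{lem:test}
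There is a positive integer $C$, depending only on $x$ and $M$, such that the following holds for every $s$ and all large $N$. Suppose that $x$ has an expansion $d$ in base $q=q(s,N)$ whose remainders $z_k=\pi_q(\si^kd)$ satisfy
\begin{equation}\label{eq:safe}
Ct\le z_k\le1-Ct\qquad(1\le k\le2m+C).
\end{equation}
Then $\U(x)$ has an isolated point in $(q,b)$. If $d$ begins with $x_1\ldots x_N$, the upper bound in \eqref{eq:safe} is not needed for $k\le N$.
\end{lemma}

\begin{proof}
Put $C_1=2b^3+2$. Choose $C>C_1$ with $4b^{1-C}C_1<x/2$, and let $K=2m+C$. Let $r$ be the largest integer with $b^{-r-2}\ge2t$, so that $b^{-r}<2b^3t$. As $v$ runs over the words of length $r$, the numbers $\pi_b(vM0\ga)$ form a progression with difference $b^{-r}$ that meets every interval $[ib^{-r},(i+1)b^{-r}]\subset[0,1]$. So some $e=vM0\ga$ satisfies $0<\pi_q(e)-z_K\le C_1t$.

Let $d'=d_1\ldots d_Ke$, and let $p>q$ solve $\pi_p(d')=x$. Since $x\le(q/p)\pi_q(d')$, for large $N$ we have
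\begin{equation}\label{eq:pq}
p-q\le2b^{1-K}C_1t/x .
\end{equation}
In particular $p<b$ and $t/2<\ep_p<2t$. Also $|\pi_p-\pi_q|\le2(p-q)\le t$ on all sequences.

We check that $\ep_p<\pi_p(\si^kd')<1$ for all $k\ge1$. For $k\le K$ this number lies in $[z_k-t,z_k+C_1t]$, so \eqref{eq:safe} suffices. If $d$ begins with $x_1\ldots x_N$ and $k\le N$, the upper bound follows instead from
\[
\pi_p(\si^kd')=p^k(x-\pi_p(x_1\ldots x_k))<b^k(x-\pi_b(x_1\ldots x_k))\le1 .
\]
For $K<k\le K+r+1$, both $0$ and $M$ occur among the first $r+2$ digits of $\si^kd'$. So $\pi_p(\si^kd')$ and its reflection are at least $b^{-r-2}>\ep_p$. For larger $k$, both $\si^kd'$ and its reflection are tails of $\al(q)$, so their values in base $p$ are less than $1$.

Hence $p\in\U(x)$ by \eqref{eq:num}. Finally $\pi_q(c^-M^\f)=1$, so \eqref{eq:pq} gives
\[
0<p^m\eta(p)\le2b^{2m}(p-q)<t/2<\ep_p .
\]
Lemma \ref{lem:isol} completes the proof.
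\end{proof}

For a sequence or word $e$ put
\[
S(e)=\sum_iie_ib^{-i},\qquad Q(e)=\sum_ii^2e_ib^{-i},
\]
and let $S_0=S(M^\f)=b/M$ and $Q_0=Q(M^\f)=b(b+1)/M^2$. Define
\[
\la_e=\frac{S(e)}{S_0},\qquad\kappa_e=\frac{Q(e)-\la_eQ_0}{2S_0},\qquad\la=\la_\xi\in(0,1),\qquad\kappa=\kappa_\xi .
\]
Taylor expansion in $\theta=\ln(b/q)$ gives, uniformly in $e$,
\begin{equation}\label{eq:taylor}
\pi_q(e)-\pi_b(e)=\theta S(e)+\tfrac12\theta^2Q(e)+O(\theta^3)=\ep_q\big(\la_e+\kappa_e\theta+O(\theta^2)\big).
\end{equation}
For $z\in[0,1)$ we write $S(z)$ for the value of $S$ at the usual base $b$ expansion of $z$. With $\{\cdot\}$ denoting the fractional part,
\begin{equation}\label{eq:saw}
S(z)=\sum_{k\ge0}b^{-k}\{b^kz\}.
\end{equation}

\subsection{Numbers that are not $b$-adic}
In this subsection $x$ is not $b$-adic, and we assume for a contradiction that the isolated points of $\U(x)$ do not accumulate at $b$. Let $d=uv$ be any expansion of $x$ in base $q(s,N)$, with $|u|=N$, and put $D=\pi_b(d)$. Write $\|\cdot\|$ for the distance to $\Z$. If $b^Ls\in\Z$ and $N$ is large, then Lemma \ref{lem:test} gives a $k$ with
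\begin{equation}\label{eq:bad}
1\le k\le K:=2N+2L+C,\qquad\|b^kD\|=O(\de).
\end{equation}

Put $y_u=b^N(x-\pi_b(u))$. By \eqref{eq:test} and \eqref{eq:taylor},
\[
\pi_q(v)=q^N(x-\pi_q(u))=\exp(-N\theta)\,y_u-\big(s+\theta S(s)\big)\big(\la_u+\kappa_u\theta\big)+O(\theta^2).
\]
In particular $y_u$ is bounded. Since $\theta=\de s/S_0+O(N\de^2)$, we obtain
\begin{equation}\label{eq:second}
\pi_b(v)=y_u-\la_us-\frac{\de s}{S_0}\Big(Ny_u+S(v)+\la_uS(s)+\kappa_us\Big)+O(N^2\de^2).
\end{equation}
As $D\to x$ and $x$ is not $b$-adic, we have $d\to\xi$. Hence $\la_u\to\la$, $\kappa_u\to\kappa$, and
\begin{equation}\label{eq:first}
b^ND=b^Nx-\la s+o(1).
\end{equation}

\begin{lemma}\label{lem:rat}
Under this assumption $\la$ is rational.
\end{lemma}

\begin{proof}
Suppose that $\la$ is irrational. Then $\xi$ is not eventually periodic, so $x$ is irrational. For any irrational $\omega$, the sequence $b^n\omega$ has infinitely many limit points modulo $1$. Indeed, a finite limit set would consist of rationals. Then $\|ab^n\omega\|\to0$ for some integer $a\ge1$, which forces $ab^n\omega\in\Z$ for large $n$. Let $Y\subset\mathbb R$ be the $1$-periodic set of limit points of $b^Nx$ modulo $1$.

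\emph{Step 1.} Let $y\in Y$, and let $0<n_1<n_2<n_3<b^L$ be integers. Put $s^{(i)}=n_ib^{-L}$, and suppose that the numbers $y-\la s^{(i)}$ lie in $(0,1)$ and are not $b$-adic. The weights
\[
(a_1,a_2,a_3)=(n_3-n_2,\ n_1-n_3,\ n_2-n_1)
\]
satisfy $\sum a_i=\sum a_is^{(i)}=0$. We claim that
\begin{equation}\label{eq:lattice}
\sum_{i=1}^3a_is^{(i)}\Big(S(y-\la s^{(i)})+\la S(s^{(i)})+\kappa s^{(i)}\Big)\in S_0b^{-2L-C}\Z .
\end{equation}
Let $N\to\f$ along a sequence with $b^Nx\to y$ modulo $1$. By \eqref{eq:first}, the expansions $uv^{(i)}$ belonging to the three values $s^{(i)}$ have the same prefix $u$, and $\pi_b(v^{(i)})\to y-\la s^{(i)}$. Hence $S(v^{(i)})\to S(y-\la s^{(i)})$.

For each $i$, the index $k$ in \eqref{eq:bad} tends to infinity, since $x$ is not $b$-adic. In fact $k-N\to\f$. For if $k\le N+j$ infinitely often, with $j\ge0$ fixed, then $\|b^{N+j}D\|=O(b^{j-k})\to0$ along these $N$, and $y-\la s^{(i)}$ would be $b$-adic. Therefore
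\[
\|b^{N+2L+C}\pi_b(v^{(i)})\|=\|b^KD\|=O(b^{N-k})\to0 .
\]
Sum \eqref{eq:second} with the weights $a_i$. The terms that are affine in $s$ cancel. Multiplying by $b^{N+2L+C}$ and passing to the limit gives \eqref{eq:lattice}.

\emph{Step 2.} We choose parameters for which \eqref{eq:lattice} applies to two close values of $y$. Take a limit point of $\la b^j$ modulo $1$ that is not a rational with denominator at most $b^3$. Finitely many of its multiples cut the circle into arcs shorter than $b^{-3}$, and this persists under small perturbations. So there are an integer $J$ and arbitrarily large $j$ such that any $J$ consecutive multiples of $\la b^j$ visit each open arc of length $b^{-3}$ at least three times. Fix such a $j$ with $\la b^j>1$ and $b^j>36J^2b^C$.

Since $Y$ is infinite modulo $1$, there are $y,y+\eta\in Y$ with $b^{-\ell}\le\eta<b^{1-\ell}$ and $\ell$ as large as we like. Put $L=\ell-j-3$ and $\zeta_n=y-\la nb^{-L}$. For large $\ell$ we have $6J<b^L$, and the intervals $[\zeta_{3J},\zeta_1+\eta]$ and $[\zeta_{6J},\zeta_{3J+1}+\eta]$ are disjoint subsets of an interval of length less than $1$. One of them contains no integer. After translating $y$ by an integer, we may assume that it lies in $(0,1)$.

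Now $b^{\ell-3}\zeta_n=b^{\ell-3}y-n\la b^j$. As $\la$ is irrational, at most two $n$ make $\zeta_n$ or $\zeta_n+\eta$ a $b$-adic number. Avoiding them, we can choose $n_1<n_2<n_3$ in the corresponding range of $3J$ indices such that
\begin{equation}\label{eq:pos}
b^\ell\zeta_{n_1},\ b^\ell\zeta_{n_3}\in(b-1,b),\qquad b^\ell\zeta_{n_2}\in(b^2-1,b^2)\qquad\text{modulo }b^3 .
\end{equation}

\emph{Step 3.} Write $S(\zeta_{n_i}+\eta)-S(\zeta_{n_i})=\ell\eta-b^{-\ell}E_i$. A term of \eqref{eq:saw} with $k<\ell$ contributes $\eta-b^{-k}$ to this difference if $(\zeta_{n_i},\zeta_{n_i}+\eta]$ meets $b^{-k}\Z$, and contributes $\eta$ otherwise. The terms with $k\ge\ell$ together contribute less than $2b^{-\ell}$ in absolute value. So \eqref{eq:pos} gives
\[
|E_1-b|<2,\qquad|E_3-b|<2,\qquad|E_2-b-b^2|<2 .
\]
Thus $0<E_2-E_i<2b^2$ for $i=1,3$. Subtracting \eqref{eq:lattice} for $y$ from \eqref{eq:lattice} for $y+\eta$, we find
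\[
b^{-\ell}\big(a_1s^{(1)}(E_2-E_1)+a_3s^{(3)}(E_2-E_3)\big)\in S_0b^{-2L-C}\Z .
\]
The left side is positive and less than $36J^2b^{2-L-\ell}<b^{-2L-C}$. Since $S_0>1$, this is a contradiction.
\end{proof}

\begin{proposition}\label{prop:nonadic}
Theorem \ref{main:iso}{\rm(i)} holds if $x$ is not $b$-adic.
\end{proposition}

\begin{proof}
If not, then $S(\xi)$ is rational by Lemma \ref{lem:rat}. If $x_{n+1}\ldots x_{n+r}=0^r$, then $b^nS(\xi)$ exceeds an integer by a positive amount that is $O((n+r)b^{-r})$. So $b^r=O(n+r)$. The same argument applies to $\ov\xi$. Hence there is an $A$ such that
\begin{equation}\label{eq:dioph}
\|b^nx\|\ge(n+1)^{-A}\qquad(n\ge1).
\end{equation}

Choose $\tau\in(0,1/(3b))$ and $L$ with $\tau,\la\tau\in b^{-L}\Z$. Let $N\to\f$ through values for which $y:=\{b^Nx\}\ge1/b$, and let $s\in\{\tau,2\tau,3\tau\}$. By \eqref{eq:first} we have $u=x_1\ldots x_N$. Then $y_u=y$, $\la_u=\la-\de(Ny+S(y))/S_0$ and $\kappa_u=\kappa+O(N^2\de)$. So \eqref{eq:second} becomes
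\begin{equation}\label{eq:third}
\pi_b(v)=y-\la s-\frac{\de s}{S_0}\Big(S(v)-S(y)+\la S(s)+\kappa s\Big)+O(N^2\de^2).
\end{equation}
Let $n=\lfloor N/2\rfloor$. Then $b^n\pi_b(v)=b^n(y-\la s)+O(\de^{1/2})$, and $b^n(y-\la s)\equiv b^{N+n}x$ modulo $1$. By \eqref{eq:dioph}, $v$ and $y-\la s$ have the same first $n$ digits. Hence $S(v)=S(y-\la s)+O(N\de^{1/2})$.

Consider $k$ in \eqref{eq:bad}. If $k<3N/4$, then $\|b^kx\|=O(\de^{1/4})$, because $x-D=O(\de)$. If $3N/4\le k\le N+n$, then $\|b^{N+n}D\|=O(\de^{1/4})$, and so $\|b^{N+n}x\|=O(\de^{1/4})$. Both contradict \eqref{eq:dioph}. Thus $k>N+n$, and $\|b^KD\|=O(\de^{1/2})$.

The numbers $y$ and $y-\la s$ differ only in their first $L$ digits. So $S(y-\la s)-S(y)$ lies in $b^{-L}\Z$, as do $s$, $\la s$ and $S(s)$. Recall that $1/S_0=M/b$. Multiplying \eqref{eq:third} by $b^{K-N}$, we get
\[
\big\|b^Kx-b^{2L+C}\kappa s^2/S_0\big\|=O(N\de^{1/2})\qquad(s=\tau,2\tau,3\tau).
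\]
Combining these relations with the weights $3,-3,1$ gives $\|b^Kx\|=O(N\de^{1/2})$. This contradicts \eqref{eq:dioph}.
\end{proof}

\subsection{$b$-adic numbers}
For $b$-adic $x$ we construct a successful test directly.

\begin{proof}[Proof of Theorem \ref{main:iso}{\rm(i)}]
By Proposition \ref{prop:nonadic} we may assume that $x$ is $b$-adic. Let $\mathcal A=\Z[1/b][q,q^{-1}]$, where $q$ is now a variable. For a positive $b$-adic number with finite expansion $z=\sum_{i\in\Z}z_ib^{-i}$, put $\br z=\sum z_iq^{-i}\in\mathcal A$. For $F\in\mathcal A$ with $F(b)>0$, define
\[
\partial F:=\big(F-\br{F(b)}\big)/\ep_q\in\mathcal A .
\]
The operator $\partial$ commutes with multiplication by powers of $q$. It is additive on elements whose values at $b$ have their non-zero digits in disjoint places. Also, since $\br{bz}=q\br z$,
\begin{equation}\label{eq:carry}
\partial(bF)=b\,\partial F+(q-1)\br{F(b)} .
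\end{equation}
If $x$ has order $n$, then $\pi_q(\xi)=\br x+q^{-n}\ep_q$. So $\Lambda:=(\pi_q(\xi)-x)/\ep_q$ belongs to $\mathcal A$. By \eqref{eq:taylor}, $\Lambda=\la+\kappa\theta+O(\theta^2)$. In particular $\la$ is $b$-adic, of some order $r\ge1$.

\emph{Step 1: there is a $b$-adic $\tau\in(0,1]$ with $\partial(\Lambda\br\tau)(b)\ne0$.} With the convention $S(1)=0$, we have
\[
S_0\,\partial(\Lambda\br\tau)(b)=\kappa\tau+\la S(\tau)-S(\la\tau).
\]
Suppose that this always vanishes. Taking $\tau=1$ gives $\kappa=S(\la)$. As $\tau\uparrow1$ we have $S(\tau)\to S_0$ and $S(\la\tau)\to S(\la)+b^{-r}S_0$. Hence $\la=b^{-r}$ and $\kappa=r\la$. The last equality means that $Q(\xi)-2rS(\xi)=b^{-r}Q_0$. Therefore
\[
b^{-r}Q_0=\sum_{i\ge1}i(i-2r)x_ib^{-i}\le\sum_{i>2r}i(i-2r)Mb^{-i}=b^{-2r}(Q_0+2rS_0).
\]
This gives $b^r\le1+2rM/(b+1)<1+rM\le b^r$, a contradiction.

\emph{Step 2: following the remainders.} Fix a $b$-adic $s\in(0,1)$. Let $F\in\mathcal A$ with $0<F(b)<1$ and $\partial F(b)\ne0$, and let $j$ be the order of $F(b)$. Define
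\[
F^*=\br s\,\partial F\quad\text{if }\partial F(b)>0,\qquad F^*=\br s\,(q^{-j}-\partial F)\quad\text{if }\partial F(b)<0 .
\]
Call $F$ \emph{good} if, in addition, $b^j|\partial F(b)|>C+2$ and $F^*(b)<1$.

Let $F$ be good, and let $w$ be the word formed by the $j$ digits of $F(b)$. Evaluate at $q=q(s,N)$, where $\ep_q=q^{-N}\br s$. According to the sign of $\partial F(b)$,
\[
F=\pi_q(w)+q^{-N}F^*\qquad\text{or}\qquad F=\pi_q(w^-M^\f)-q^{-N}F^* .
\]
So $F(q)$ has an expansion beginning with $w0^{N-j}$ or $w^-M^{N-j}$, after which the remainder is $F^*(q)$ or its reflection. For $i<j$, the $i$th remainder tends to $\{b^iF(b)\}\in(0,1)$. For $j\le i\le N$, the $i$th remainder or its reflection equals $q^{i-N}F^*(q)$. For large $N$ this lies between $(C+2)t$ and $F^*(q)$. Thus all these remainders and their reflections lie in $[Ct,1-Ct]$.

Now put $F_0=\Lambda\br s$, so that $x=\pi_q(\xi)-q^{-N}F_0$ at the test base. The sequence $\xi$ ends in $M^\f$. So $x$ has an expansion beginning with $x_1\ldots x_N$ whose $N$th remainder is the reflection of $F_0(q)$. Its first $N$ remainders are bounded away from $0$. If both $F_0$ and $F_0^*$ are good, we can continue it as above up to place $3N\ge2m+C$. Then Lemma \ref{lem:test} applies for all large $N$, which proves the theorem.

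\emph{Step 3: the choice of $s$.} For a large integer $R$ put
\[
s=\tau\sum_{i=1}^{b+1}b^{-iR},\qquad P=\sum_{i=1}^{b+1}q^{-iR},\qquad W=\partial(\Lambda\br\tau).
\]
Then $\br s=\br\tau P$ and $\partial F_0=WP$. The order of $F_0(b)$ is $(b+1)R+j_0$, with $j_0$ independent of $R$. As $W(b)\ne0$, the element $F_0$ is good for large $R$. Furthermore, $F_0^*$ equals
\[
\br\tau WP^2\qquad\text{or}\qquad-\br\tau WP^2+\br\tau q^{-j_0-(b+1)R}P .
\]
So $F_0^*=\sum_{i=2}^{2b+2}q^{-iR}G_i$, where the $G_i\in\mathcal A$ are independent of $R$, $G_i(b)>0$, and $G_{b+1}=bG_2$. By \eqref{eq:carry}, $\partial G_2(b)$ and $\partial G_{b+1}(b)$ are not both zero. For large $R$ we have $\partial F_0^*=\sum q^{-iR}\partial G_i$, so $|\partial F_0^*(b)|$ is at least a constant multiple of $b^{-(b+1)R}$. The order of $F_0^*(b)$ is $(2b+2)R+O(1)$, and $F_0^{**}(b)\to0$ as $R\to\f$. Hence $F_0^*$ is also good for large $R$.
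\end{proof}

\section{Isolated points of $\U(x)$ for $x>1$}\label{sec:large}

Let $x>1$, so that $\max\U(x)=q_x:=1+M/x<b$. The number $x$ has more than one $q$-expansion exactly when
\begin{equation}\label{eq:switch}
\pi_q(w)\le x\le\pi_q(w^-M^\f)
\end{equation}
for some word $w$ with positive last digit. Hence $\U(x)$ is a $G_\de$ set. By Baire's theorem, it has an isolated point as soon as it has a non-empty countable relatively open subset.

\subsection{The alphabets for which the conjecture holds}

\begin{lemma}\label{lem:sweep}
Let $1<q<q'<b$ and $x<M/(q-1)$. Suppose that $\ga=\al(q)$ satisfies $\ov\ga\lle\si^n\ga\lle\ga$ for all $n\ge0$. Put
\[
A=\{d\in\vs_q:\pi_q(d)\le x\},\qquad B=\{d\in\vs_q:\pi_{q'}(d)\ge x\}.
\]
Then one of the following holds:
\begin{itemize}
\item[{\rm(a)}] for some $p\in\U(x)\cap(q,q')$, the $p$-expansion of $x$ ends in $\ga$ or $\ov\ga$;
\item[{\rm(b)}] there is a word $w$ with $\max A=w^-\ga$ and $\min B=w\ov\ga$.
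\end{itemize}
\end{lemma}

\begin{proof}
The sets $A$ and $B$ are compact and disjoint. By Lemma \ref{lem:sep}(i), they are an initial and a final segment of $\vs_q$. Moreover $0^\f\in A$ and $M^\f\notin A$. So $d=\max A$ precedes $d'=\min(B\cup\{M^\f\})$. Let $w^-$ be the shortest prefix of $d$ that is not a prefix of $d'$. Then
\[
d\lle w^-\ga\prec w\ov\ga\lle d' .
\]
The two middle sequences lie in $\vs_q$. Indeed, for $n<|w|$ their $n$th tails lie between those of $d$ and $d'$, and their later tails are tails of $\ga$ or $\ov\ga$. If one of them is outside $A\cup B$, it is an expansion of $x$ in some base $p\in(q,q')$, and (a) holds because $\vs_q\subset\us_p$. Otherwise (b) holds.
\end{proof}

We apply this lemma along a period doubling sequence of bases. For $M=1$ such sequences were used in \cite[Section 5]{K} and in \cite{AK2}.

\begin{proof}[Proof of Theorem \ref{main:iso}{\rm(ii)}]
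The case $M=1$ is \cite[Proposition 5.3]{K}. Let $M=2k$ or $M=3$, and suppose that $\U(x)$ has no isolated point. By Lemma \ref{lem:known}(v), the set $\U(x)\cap(1,q_{KL})$ is countable, and therefore empty. In particular $x<M/(q_G-1)$.

Let $c_0$ be the digit $k+1$ if $M=2k$, and one of the words $22$ and $31$ if $M=3$. Define
\[
c_{n+1}=c_n\ov{c_n}^{\,+},\qquad\ga_n=(c_n^-)^\f,\qquad\ell_n=|c_n| .
\]
It is known \cite{KL02,DKL16} that $\ga_n=\al(q_n)$ for some base $q_n$, and that $\ov{\ga_n}\lle\si^i\ga_n\lle\ga_n$ for all $i$. Moreover, $q_n$ increases to a base $q\in\U$ with $\al(q)=\lim c_n$. If $c_0\ne31$, then $q_0=q_G$ and $q=q_{KL}$. If $c_0=31$, then $q_0=(3+\sqrt{13})/2$ and $q$ are the bases $r_1$ and $r^*$ of Lemma \ref{lem:known}(iv) for $r_0=3$. In all cases $q>2$.

Whenever $x<M/(q_n-1)$, apply Lemma \ref{lem:sweep} to the pair $q_n<q$. Alternative (a) is impossible if $q=q_{KL}$. If $c_0=31$, it gives an expansion outside $\vs_3$. By Lemmas \ref{lem:known}(iv) and \ref{lem:sep}(iii), $\U(x)$ is then countable near $p$, which is again impossible. So (b) holds, with a word $w=w_n$. As $x>1$, we have
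\begin{equation}\label{eq:order}
\ga_n\lle w^-\ga_n,\qquad\al(q)\prec w\ov{\ga_n}.
\end{equation}

Put $\Delta(w)=\pi_{q_n}(w)-\pi_q(w)$. By (b) we have $\pi_{q_n}(w)\le x\le\pi_q(w\ov{\ga_n})$, so
\begin{equation}\label{eq:Dw}
\Delta(w)\le q^{-|w|}\pi_q(\ov{\ga_n}).
\end{equation}
On the other hand, $\pi_{q_n}(c_n)=1$ gives
\begin{equation}\label{eq:Dc}
\Delta(c_n)=q^{-\ell_n}\pi_q(\si^{\ell_n}\al(q))>q^{-\ell_n}\pi_q(\ov{c_n}^{\,+})=q^{-\ell_n}(1-q^{-\ell_n})\pi_q(\ov{\ga_n}).
\end{equation}
Since $q>2$, it follows that
\begin{equation}\label{eq:short}
\Delta(w)\ge\Delta(c_n)\quad\Longrightarrow\quad|w|\le\ell_n .
\end{equation}

We claim that $w_0\ne c_0$. Suppose that $w_n=c_n$ for some $n$. Then $c_n\ov{\ga_n}\in\vs_{q_n}$ and $x\le\pi_q(c_n\ov{\ga_n})$. So $w=w_{n+1}$ is defined, and
\[
\ga_{n+1}\lle w^-\ga_{n+1}\prec w\ov{\ga_{n+1}}\lle c_n\ov{\ga_n}.
\]
The outer sequences begin with $c_{n+1}^-$ and $c_{n+1}$, so $|w|\ge\ell_{n+1}$. By \eqref{eq:order}, $w$ begins with $c_{n+1}$. By \eqref{eq:short}, $w=c_{n+1}$. Thus $w_0=c_0$ would give $x\le\lim_n\pi_q(c_n\ov{\ga_n})=1$, and the claim follows.

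(I) \emph{$M=2k$.} By \eqref{eq:order}, the first digit of $w_0$ is at least $k+1$. By \eqref{eq:short} and the claim, $w_0$ is a single digit, at least $k+2$. So $k\ge2$ and $\Delta(w_0)/\Delta(c_0)\ge(k+2)/(k+1)$. The sequence $\si\al(q)$ begins with $k$, and all its digits are at least $k-1$. Hence $\pi_q(\si\al(q))\ge(k-1/q)/(q-1)$. Now \eqref{eq:Dw} and the first equality in \eqref{eq:Dc} give
\[
\frac{k+2}{k+1}\le\frac k{k-1/q}.
\]
This says that $k\le(k+2)/q$, which is impossible for $k\ge2$ and $q>2$.

(II) \emph{$M=3$.} For both choices of $c_0$ we have $2.9<q<4$, because $\al(q_{KL})$ begins with $22121$ and $\pi_{2.9}(22121)>1$. Put $\Delta_i=q_0^{-i}-q^{-i}$. Then $\Delta_2=(q_0^{-1}+q^{-1})\Delta_1$, so $\Delta_2<\Delta_1<2\Delta_2$ and $\Delta(c_0)<7\Delta_2$.

Suppose that $|w_0|\ge2$. By \eqref{eq:order}, its first two digits form a word $\lge c_0$. If $c_0=22$, then $w_0^-\ga_0\in\vs_{q_0}$ cannot begin with $30$. In all cases, therefore, $\Delta(w_0)\ge\Delta(c_0)$, and $|w_0|=2$ by \eqref{eq:short}. So $w_0\in\{23,32,33\}$ if $c_0=22$, and $w_0\in\{32,33\}$ if $c_0=31$. Thus
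\[
\Delta(w_0)\ge\Delta(c_0)+\Delta_2>\tfrac87\Delta(c_0).
\]
But \eqref{eq:Dw} and \eqref{eq:Dc} give $\Delta(w_0)/\Delta(c_0)<q^2/(q^2-1)<8/7$. Hence $|w_0|=1$.

First take $c_0=22$. Then $x\le\pi_{2.9}(3(12)^\f)<1.27$. This is less than $3/(q_0-1)=1.302\ldots$ for $q_0=(3+\sqrt{13})/2$, so we may also take $c_0=31$. Now $|w_0|=1$ contradicts the inequality $(30)^\f\lle w_0^-\ga_0$ in \eqref{eq:order}.
\end{proof}

\subsection{Counterexamples}

\begin{proof}[Proof of Theorem \ref{main:iso}{\rm(iii)}]
It suffices to place $\U(x)$ in a compact subset of a finite union of intervals $(r_0,r_1)$ as in Lemma \ref{lem:known}(iv). Indeed, on such an interval $\us_p$ is a fixed Cantor set. The root of $\pi_p(d)=x$ depends continuously on $d$, and different unique expansions have different roots. So $\U(x)$ is then compact and has no isolated point. It is non-empty, and it is totally disconnected by Lemma \ref{lem:sep}(iii).

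Let $M=2k+1$. Since $\al(k+2)=(k+1)^\f$, one such interval is $(k+2,\rho)$, where $\rho^2=(k+2)\rho+k$. Note that $M/(\rho-1)=1+k/\rho$.

(I) \emph{$k\ge3$.} Let
\[
1+\frac k\rho<x<\pi_{k+2}((M-1)M^\f)=1+\frac{k^2+k-1}{(k+1)(k+2)} .
\]
This range is non-empty if $\rho>k+2+(k+2)/(k^2+k-1)$. That inequality holds, because
\[
\rho-k-2=\frac k\rho>\frac k{k+3}\ge\frac12>\frac{k+2}{k^2+k-1}.
\]
For these $x$ we have $q_x<\rho$. Also $\rho-1=k+1+k/\rho<k+1+(k+1)/q_G=q_G$, so $x>M/q_G$. Hence \eqref{eq:switch} holds with $w=M$ on an interval $[q_G,k+2+\eta]$, for some $\eta>0$. In particular $q_x>q_G$, so Lemma \ref{lem:known}(v) excludes the bases $q\le q_G$ as well. Thus $\U(x)\subset[k+2+\eta,q_x]\subset(k+2,\rho)$.

(II) \emph{$M=5$.} Let $1.45\le x\le1.4504$. Then $q_x<4.449<\rho=2+\sqrt6$. The following table, with values rounded to five decimals, shows that \eqref{eq:switch} holds for every $q$ in each listed interval $[p_1,p_2]$.
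\[
\begin{array}{c|c|c|c}
w&[p_1,p_2]&\pi_{p_1}(w)&\pi_{p_2}(w^-5^\f)\\\hline
5&[3.5,\ 3.933]&1.42857&1.45048\\
523&[3.933,\ 3.955]&1.44990&1.45176\\
53&[3.97,\ 4.01]&1.44979&1.47456
\end{array}
\]
As $q_G>3.5$, we get $\U(x)\subset[3.955,3.97]\cup[4.01,q_x]$. The second interval lies in $(4,\rho)$. The first lies in the interval $(r_0,r_1)$ with $\al(r_0)=(332)^\f$ and $\al(r_1)=(333222)^\f$, because $\pi_{3.955}(333)<1<\pi_{3.97}(3332)$.
\end{proof}

\section{Final remarks and questions}

For odd $M\ge5$, Theorem \ref{main:iso} shows that the complement of $X_{iso}$ lies in $[1,\f)$ and has interior points, but it does not describe this set.

\smallskip
{\bf Question 1}: Is the complement a finite union of intervals and points? How does its measure behave as $M\to\f$ through odd values?
\smallskip

Theorem \ref{main:slices} compares the slices of $\mathbb U$ only through their dimensions.

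\smallskip
{\bf Question 2}: Is there a corresponding relation between their Hausdorff measures, for suitable gauge functions?

\end{document}
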